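\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bT}{\mathbf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\brho}{\boldsymbol\rho}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Compactified Jacobians and the support of $q,t$-Catalan numbers}
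\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and Mazin proved the symmetry of the rational $q,t$-Catalan number $c_{m,n}(q,t)$ for $\min(m,n)\le 3$ by matching its monomials with the lattice points of a symmetric triangle. We determine the monomials for all coprime $m,n$: they are exactly the lattice points of a symmetric polygon built from the Euclidean algorithm. The same statement is proved for the cohomology of the strata of the Jacobi factor of every unibranch plane curve singularity, and for their nested versions. As a consequence, we list all degrees in which the triply graded homology of a torus knot is nonzero. We also give a positive rule for the coefficients of the minimal monomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $m>n\ge 2$. Put $\delta=\frac{(m-1)(n-1)}2$ and $\N=\Z_{\ge0}$.

\begin{definition}
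Let $Y_{m,n}$ be the set of subsets $\Delta\subset\N$ that contain $0$ and are stable under adding $m$ and $n$. An \emph{$n$-generator} of $\Delta$ is an element $g\in\Delta$ with $g-n\notin\Delta$. Put
$$\area(\Delta)=\sharp(\N\setminus\Delta),\qquad \dinv(\Delta)=\delta-\sum_g\sharp\big([g,g+m)\setminus\Delta\big),$$
where $g$ runs over the $n$-generators, and
$$\phi(\Delta)=(\area(\Delta),\dinv(\Delta)),\qquad c_{m,n}(q,t)=\sum_{\Delta\in Y_{m,n}}q^{\area(\Delta)}t^{\dinv(\Delta)}.$$
\end{definition}

By \cite{GM1}, the sets $\Delta$ correspond to Young diagrams $D$ under the diagonal of an $m\times n$ rectangle, and the two statistics become $\delta-|D|$ and $h_+(D)$. In \cite{GM2}, E.~Gorsky and M.~Mazin proved $c_{m,n}(q,1)=c_{m,n}(1,q)$ for $m\equiv\pm1\pmod n$, and $c_{m,n}(q,t)=c_{m,n}(t,q)$ for $n\le3$. For $n=3$ they deduced the symmetry from a more precise statement.

\begin{theorem}[{\cite[Section 4]{GM2}}]\label{thm:GM}
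For $n=3$, the map $\phi$ is a bijection onto the set of lattice points $(a,b)$ with $a+b\le\delta$, $a+2b\ge\delta$ and $2a+b\ge\delta$.
\end{theorem}

K.~Lee, L.~Li and N.~Loehr \cite{LLL} treated $n=4$. Both symmetries are now known for all coprime pairs: the first one bijectively, by H.~Thomas and N.~Williams \cite{TW}, and the second one through the rational shuffle theorem of A.~Mellit \cite{Me}. P.~Galashin and T.~Lam \cite{GL} proved that the coefficients of each fixed total degree are unimodal. For $m=n+1$, bijections exchanging the two statistics were recently obtained from the involution principle \cite{BHLY,Ha}.

These results do not say which monomials occur in $c_{m,n}(q,t)$ for general $m$ and $n$. The closest work we know is that of A.~Ayyer and N.~Sundaravaradan \cite{AS} on the case $m=n+1$. They showed combinatorially that the image of $\phi$ is symmetric, and counted the values of $\area+\dinv$. We describe the image of $\phi$ for all $m$ and $n$.

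\begin{definition}
For $l\ge1$, let $W_l\subset\N^2$ be the set of sums of $l$ distinct points of $\N^2$. Its convex hull $P_l$ is the \emph{corner cut polyhedron} of \cite{OS}.
\end{definition}

The \emph{multiplicity sequence} $\mu_1,\dots,\mu_r$ of $(m,n)$ is obtained by recording the smaller of the two numbers, subtracting it from the larger, and repeating until the smaller number is $1$. For instance, $(12,7)$ gives $7,5,2,2$. One has $\delta=\sum\binom{\mu_i}2$.

\begin{theorem}\label{thm:support}
For all coprime $m,n$, the image of $\phi$ is the set of all lattice points of the polygon
$$\bT=\{(a,b)\in P_{\mu_1}+\dots+P_{\mu_r}\ :\ a+b\le\delta\}.$$
\end{theorem}

Explicitly, let $\kappa_l(u,v)$ be the sum of the $l$ smallest numbers in the family $(ui+vj)_{(i,j)\in\N^2}$. Then $q^at^b$ occurs in $c_{m,n}(q,t)$ if and only if
$$a+b\le\delta\qquad\text{and}\qquad ua+vb\ge\sum_i\kappa_{\mu_i}(u,v)\quad\text{for all }u,v>0.$$

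\begin{example}
The vertices of $P_2$ are $(1,0),(0,1)$, and those of $P_3$ are $(3,0),(1,1),(0,3)$. For $n=3$ the multiplicity sequence is $3,\dots,3$ or $3,\dots,3,2$, and we recover the lattice points of Theorem~\ref{thm:GM}. For $(m,n)=(7,5)$ the sequence is $5,2,2$, and $\bT$ has vertices $(12,0)$, $(8,1)$, $(6,2)$, $(2,6)$, $(1,8)$, $(0,12)$.
\end{example}

Theorem~\ref{thm:support} is the case $x^m=y^n$ of a theorem on all plane branches. Let $R\subset\cO=\C[[z]]$ be the complete local ring of a unibranch plane curve singularity, with maximal ideal $\fm$. Let $\mu_1,\dots,\mu_r$ be the multiplicities greater than $1$ of the branch and of its successive blow-ups, and let $\delta=\dim\cO/R=\sum\binom{\mu_i}2$. See \cite{CA} for the classical facts on blow-ups that we use.

\begin{definition}
An $R$-submodule $M\subset\cO$ is \emph{standard} if it contains a unit of $\cO$. Let $J_a(R)$ be the variety of standard modules with $\dim\cO/M=a$. Let $J_{a,k}(R)$ be the variety of pairs $(M^-,M)\in J_{a+k}(R)\times J_a(R)$ with $\fm M\subset M^-\subset M$, so that $J_{a,0}=J_a$.
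\end{definition}

After multiplication by $z^{\delta-a}$, the varieties $J_a$ form a partition of the Jacobi factor of $R$. The variety $J_{a,k}$ is empty for $k\ge\mu_1$, because $\dim M/\fm M\le\mu_1$ and $\fm M$ is not standard. For $0\le k<\mu_1$ put
$$\delta_k=\delta-\tbinom{k+1}2,\qquad \bT_k=\{(a,b)\in P_{\mu_1-k}+P_{\mu_2}+\dots+P_{\mu_r}\ :\ a+b\le\delta_k\}.$$

\begin{theorem}\label{thm:main}
For every plane branch $R$, every $0\le k<\mu_1$ and all integers $a,b$,
$$H_c^{2\left(\delta-\binom k2-b\right)}(J_{a,k}(R),\mathbb Q)\ne0\quad\Longleftrightarrow\quad(a,b)\in\bT_k.$$
In particular, this condition is symmetric in $a$ and $b$.
\end{theorem}

A.~Oblomkov \cite{O2} has expressed the classes of the $J_a$ in the Grothendieck ring of varieties through elliptic Hall operators. Theorem~\ref{thm:main} concerns the individual cohomology groups, and it assumes neither an affine paving nor purity. Its proof does not use the shuffle theorem. Together with a theorem of O.~Kivinen and M.-T.~Trinh \cite{KT}, it gives the following.

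\begin{corollary}\label{cor:knot}
Grade the reduced triply graded Khovanov--Rozansky homology as in \cite{ORS}, so that the trefoil has Poincar\'e polynomial $A^2Q^{-2}+A^2Q^2T^2+A^4T^3$. The monomials occurring for the $(m,n)$ torus knot are exactly
$$A^{2\delta+2k}\,Q^{2a-2b}\,T^{2\delta+k-2b},\qquad 0\le k<n,\quad(a,b)\in\bT_k\cap\Z^2.$$
\end{corollary}

The injectivity in Theorem~\ref{thm:GM} does not persist: $Y_{7,4}$ has $30$ elements, and $\bT$ has $26$ lattice points. We count the fibers of $\phi$ over the lattice points of $\bT$ that are \emph{minimal} in the coordinatewise order.

Continue the multiplicity sequence by ones. For each $i$ there is an $s$ with $\mu_i=\mu_{i+1}+\dots+\mu_{i+s}$, and we write $j\to i$ for $i<j\le i+s$. This is the classical proximity relation. The \emph{diagram} of a partition $\rho$ is the set $\{(i,j)\in\N^2:i<\rho_{j+1}\}$. Partitions are added termwise, and $\dom$ is the dominance order.

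\begin{definition}
The \emph{weight} of a sequence $\brho=(\rho^1,\rho^2,\dots)$ of partitions $\rho^i\vdash\mu_i$ is the sum of all points of all their diagrams. The sequence is \emph{admissible} if $\rho^i\dom\sum_{j\to i}\rho^j$ for every $i$.
\end{definition}

\begin{theorem}\label{thm:minimal}
Let $R$ be a plane branch and $(a,b)$ a minimal lattice point of $\bT_0$. Then $\dim H_c^{2(\delta-b)}(J_a(R),\mathbb Q)$ is the number of admissible sequences of weight $(a,b)$. For the branch $x^m=y^n$, this number is the coefficient of $q^at^b$ in $c_{m,n}(q,t)$.
\end{theorem}

On the lower edges of slope other than $-1$, the rule takes a visibly symmetric form.

\begin{corollary}\label{cor:schur}
Let $\lambda$ be the partition with columns $\mu_1,\dots,\mu_r$. Suppose that the lattice point $(a,b)$ minimizes $ua+vb$ on $P_{\mu_1}+\dots+P_{\mu_r}$ for some positive $u\ne v$. Then $q^at^b$ has the same coefficient in $c_{m,n}(q,t)$ as in the Schur function $s_\lambda$ of the variables $q^it^j$, $(i,j)\in\N^2$.
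\end{corollary}

We give no formula for the coefficients at non-minimal points, and we do not construct an involution on the whole of $Y_{m,n}$.

\section{Corner cut polyhedra}

The set $W_l$ is stable under adding $\N^2$, since one can move a rightmost point to the right or a highest point up. It contains $(\binom l2,0)$ and $(0,\binom l2)$. Hence
$$f_l(a)=\min\{b:(a,b)\in W_l\}$$
is a non-increasing function on $\N$ that vanishes for $a\ge\binom l2$.

\begin{lemma}\label{lem:saturated}
For positive integers $l_1,\dots,l_r$, the set $W=W_{l_1}+\dots+W_{l_r}$ consists of all lattice points of $P=P_{l_1}+\dots+P_{l_r}$.
\end{lemma}

\begin{proof}
The polyhedron $P$ is the convex hull of $W$. It is the region above the graph of a convex function $g$ on $[0,\infty)$. This graph consists of finitely many edges of negative slope with endpoints in $W$, followed by a ray of the horizontal axis. It suffices to show that $(a,\lceil g(a)\rceil)\in W$ for integers $w_1\le a<w_1'$, where $[w,w']$ is one of these edges.

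Let $\ell$ be a linear form with positive coefficients that is minimal on $P$ along this edge. A tuple of sets $S_i\subset\N^2$ of sizes $l_i$ has its total sum on the edge if and only if each $S_i$ minimizes the sum of $\ell$. This means that $S_i$ consists of all points of $\N^2$ below a certain level line of $\ell$, depending only on $l_i$, and of a fixed number of points on that line. So we can pass from a tuple with sum $w$ to a tuple with sum $w'$ by steps that move one point to a neighboring lattice point of its line.

Some step $p\to p'$, made in a set $S_i$, takes the first coordinate of the sum from a value $a_0\le a$ to a value greater than $a$. Let $p''$ be the lowest lattice point on or above the segment $[p,p']$ with first coordinate $p_1+a-a_0$. Either $p''=p$, or $p''$ is strictly above the line and so is not in $S_i$. Moving $p$ to $p''$ instead of $p'$ gives the sum $(a,\lceil g(a)\rceil)$.
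\end{proof}

\begin{definition}
Let $0\le k<n$. An \emph{$(n,k)$-type} is a pair $(c,\eps)\in\N^n\times\{0,1\}^n$ with $\sum\eps_i=k$. Its \emph{weight} is $(|c|,b(c,\eps))$, where
$$|c|=\sum c_i,\qquad b(c,\eps)=\sharp\{i<j:\ c_i=c_j,\ \eps_i=\eps_j=0\}.$$
The type is \emph{special} if $c_1=\eps_1=0$ and $c_i\le c_{i+1}\le c_i+1-\eps_{i+1}$ for all $i<n$.
\end{definition}

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item The weight of every $(n,k)$-type belongs to $W_{n-k}$.
\item For $0\le a\le\binom n2-\binom{k+1}2$ there is a special $(n,k)$-type of weight $(a,f_{n-k}(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $l=n-k$.

(1) Let $\beta_j$ be the number of $i$ with $(c_i,\eps_i)=(j,0)$. The set
\begin{equation}\label{eq:S}
S(c,\eps)=\{(j,h):0\le h<\beta_j\}
\end{equation}
has $l$ points, their sum is $(\sum j\beta_j,\,b(c,\eps))$, and $\sum j\beta_j\le|c|$.

(2) Suppose that $a\le\binom l2$. Take $l$ distinct points with sum $(a,f_l(a))$, and move points left or down until they form a diagram. Its column lengths $\beta_0,\beta_1,\dots$ form a composition of $l$ into positive parts with $\sum j\beta_j\le a$ and $\sum\binom{\beta_j}2\le f_l(a)$.

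As long as $\sum j\beta_j<a$, some part exceeds $1$. Transfer a unit from the last such part to the next position, which holds $0$ or $1$. This raises the first sum by one and does not raise the second. We end with $\sum j\beta_j=a$, and then $\sum\binom{\beta_j}2=f_l(a)$ by minimality. Take $\beta_j$ copies of the pair $(j,0)$ for each $j$, and $k$ copies of $(0,1)$.

If $a>\binom l2$, take the pairs $(0,0),\dots,(l-1,0)$, and $k$ pairs $(j,1)$ with $0\le j<l$ whose first entries add up to $a-\binom l2$. This is possible because $\binom n2-\binom{k+1}2-\binom l2=k(l-1)$.

In both cases the pairs, listed in lexicographic order, form the required type.
\end{proof}

\section{Cohomology of the strata of the Jacobi factor}

Varieties are reduced and may be reducible. The dimension of a variety is the largest dimension of a component, and $\dim\emptyset=-\infty$. Cohomology has rational coefficients. All families of modules below are locally closed in flag varieties of finite-dimensional quotients.

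Let $R$ be a plane branch of multiplicity $n=\mu_1$. If $n>1$, write $R=\C[[x,y]]\subset\cO$ with $\ord x=n<\ord y$, and put $\gamma=y/x$. The blow-up $R'=\C[[x]][\gamma]$ has multiplicity sequence $\mu_2,\mu_3,\dots$ and invariant $\delta'=\delta-\binom n2$. For $0\le k<n$ define
$$f_{R,k}(a)=\min\{b:(a,b)\in W_{n-k}+W_{\mu_2}+\dots+W_{\mu_r}\},$$
with $f_{\cO,0}=0$. Then
\begin{equation}\label{eq:rec}
f_{R,k}(a)=\min_{a_1+a'=a}\big(f_{n-k}(a_1)+f_{R',0}(a')\big).
\end{equation}

\subsection{Projective models}

Let $X_{a,k}(R)\subset J_{a,k}(R)$ be the locus where $1\in M^-$. This closed condition makes both modules standard, so $X_{a,k}$ is projective. A similar passage to modules between $R$ and $\cO$ is used for point counts in \cite{O1}.

\begin{lemma}\label{lem:model}
One has $H_c^{j}(J_{a,k})\cong H^{j-2(a+k)}(X_{a,k})$ for all $j$, and $\dim J_{a,k}=\dim X_{a,k}+a+k$.
\end{lemma}

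\begin{proof}
Choose $N\ge1$ so that all modules involved contain $z^N\cO$, and let $U\cong\mathbb A^{N-1}$ be the group of units of $\cO/z^N\cO$ with constant term $1$. Consider
$$Z=\{(u,M^-,M)\in U\times J_{a,k}:\ u\in M^-/z^N\cO\}.$$
The projection $Z\to J_{a,k}$ is a bundle of affine spaces of dimension $N-1-a-k$. The map $(u,M^-,M)\mapsto(u,u^{-1}M^-,u^{-1}M)$ identifies $Z$ with $U\times X_{a,k}$. Compute $H_c^*(Z)$ and $\dim Z$ in these two ways.
\end{proof}

The main step is to find the dimension of these varieties.

\begin{theorem}\label{thm:dim}
Let $0\le k<n$. The variety $X_{a,k}(R)$ is nonempty exactly for $0\le a\le\delta_k$, and then
$$\dim X_{a,k}(R)=\delta_k-a-f_{R,k}(a).$$
\end{theorem}

The theorem is clear for $R=\cO$. We argue by induction on $\delta$, and so assume it for $R'$.

\subsection{One blow-up}\label{sec:local}

We study the map $M\mapsto R'M$. Saturation maps of this kind also drive the recursions in \cite{O1,O2}; the latter traces them to work of C.-C.~Tsai. The argument for \eqref{eq:surj} below is a form of the one in \cite[Proposition 5.8]{O2}.

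Let $\Lambda=\C[[x]]$, let $L$ be any free $\Lambda$-module of rank $n$, and let $\gamma$ be any element of $\fg=\End_\Lambda(L)$. Put $y=x\gamma$, $V=L/xL$ and $G=\Aut_\Lambda(L)$. A pair of submodules $xM\subset M^-\subset M\subset L$ of finite colength has \emph{type} $(c,\eps)$ if, in some basis of $L$,
$$M=\bigoplus x^{c_i}\Lambda e_i,\qquad M^-=\bigoplus x^{c_i+\eps_i}\Lambda e_i.$$
Every such pair has a type. Indeed, put $M$ in Smith normal form. Its stabilizer acts on $M/xM$ through a parabolic subgroup, which can move $M^-/xM$ to a coordinate subspace.

The pairs of a given type form one $G$-orbit. Let $\Phi_{c,\eps}$ be the subvariety of this orbit defined by
$$yM\subset M^-,\qquad \Lambda[\gamma]M=L.$$
The first condition is closed and the second is open.

\begin{lemma}\label{lem:local}
For an $(n,k)$-type $(c,\eps)$, the variety $\Phi_{c,\eps}$ is either empty or smooth of pure dimension $\binom n2-\binom k2-b(c,\eps)$.
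\end{lemma}

\begin{proof}
Fix a point $(M^-,M)\in\Phi_{c,\eps}$ and define $\Lambda$-submodules $\fp\subset\fe\subset\fh$ of $\fg$ by
$$\fe=\{\xi:\xi M\subset M\},\qquad \fp=\{\xi\in\fe:\xi M^-\subset M^-\},\qquad \fh=\{\xi:x\xi M\subset M^-\}.$$
We claim that
\begin{equation}\label{eq:surj}
[\gamma,\fg]+\fe=\fg.
\end{equation}
By Nakayama's lemma it is enough to check this in $\End V$. Let $\zeta\in\End V$ be orthogonal to both summands under the trace form. Then $\zeta$ commutes with $\gamma$. Since $\fe$ contains all maps $L\to M$, the operator $\zeta$ also kills the image of $M$ in $V$. That image generates $V$ under $\gamma$, so $\zeta=0$.

Replace $G$ by the algebraic group $\Aut_\Lambda(L/x^NL)$ for large $N$. By \eqref{eq:surj}, the morphism
$$\psi:G\to\fg/\fe,\qquad \psi(g)=g^{-1}\gamma g,$$
is smooth at $1$. We have $ygM\subset gM^-$ if and only if $\psi(g)\in\fh/\fe$. The orbit of $(M^-,M)$ has dimension $\dim\fg/\fp$, and the orbit map is smooth. Hence $\Phi_{c,\eps}$ is smooth at our point, of dimension $\dim\fg/\fp-\dim\fg/\fh=\dim\fh/\fp$.

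Let $\xi_{ij}$ be the coefficient of $e_i$ in $\xi e_j$, and put $d=c_i-c_j$. The modules $\fp$ and $\fh$ are defined, respectively, by
$$\ord_x\xi_{ij}\ge\max(0,\,d,\,d+\eps_i-\eps_j)\qquad\text{and}\qquad\ord_x\xi_{ij}\ge\max(0,\,d+\eps_i-1).$$
The entry $(i,j)$ contributes $1$ to $\dim\fh/\fp$ if $\eps_i=0$ and $c_i>c_j$, or if $(\eps_i,\eps_j)=(1,0)$ and $c_i\ge c_j$. Otherwise it contributes $0$. Thus each unordered pair of distinct indices contributes $1$, except for the $\binom k2$ pairs with $\eps_i=\eps_j=1$ and the pairs counted by $b(c,\eps)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dim}]
Partition $J_{a,k}(R)$ according to the colength $a'$ of $L=R'M$ in $\cO$. Each part is locally closed and maps to $J_{a'}(R')$. The fiber over $L$ lies in a finite union of varieties $\Phi_{c,\eps}$ with $|c|=a-a'$. By Lemmas~\ref{lem:types}(1) and~\ref{lem:local}, it has dimension at most $\binom n2-\binom k2-f_{n-k}(a-a')$. By induction and Lemma~\ref{lem:model}, $\dim J_{a'}(R')\le\delta'-f_{R',0}(a')$. Now \eqref{eq:rec} gives
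$$\dim J_{a,k}(R)\le\delta-\tbinom k2-f_{R,k}(a).$$
Hence $\dim X_{a,k}(R)\le\delta_k-a-f_{R,k}(a)$. In particular, $X_{a,k}(R)$ is empty for $a>\delta_k$.
\end{proof}

\subsection{A degeneration}

The fibers just considered may be empty, so the lower bound needs another argument. We use the classical deformation that splits the singularity into its blow-up and an ordinary $n$-fold point (see \cite{AC}).

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dim}]
Let $0\le a\le\delta_k$. The minimum in \eqref{eq:rec} is attained with
$$0\le a_1\le\tbinom n2-\tbinom{k+1}2,\qquad 0\le a'\le\delta'.$$
Indeed, the two upper limits add up to $\delta_k$, and each of the two non-increasing functions vanishes at its upper limit. So any excess can be transferred to the other summand. Fix such $a_1$ and $a'$.

After a change of parameter, $x=z^n$. Truncating $y$ at a high order changes it by an element of $\fm^2$ and does not change $R$, so we may assume that $\gamma\in\C[z]$. For each $n$-th root of unity $\omega\ne1$, the polynomial $\gamma(\omega z)-\gamma(z)$ is nonzero, since otherwise $R\subset\C[[z^d]]$ for some $d>1$. Therefore, for all but finitely many $s\in\C$, the polynomial $\gamma$ takes $n$ distinct values at the roots of $z^n=s$. Call these $s$ \emph{good}; they are nonzero.

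Fix $N>a+k$. The algebras $B_s=\C[z]/(x^N(x-s)^N)$ form a vector bundle over the $s$-line. Let $\mathcal X_s$ be the set of flags $M^-\subset M\subset B_s$ of codimensions $a+k$ and $a$ such that
$$1\in M^-,\qquad (x-s)M+(x-s)\gamma M\subset M^-.$$
These are the fibers of a projective morphism $\mathcal X\to\mathbb A^1$. Every submodule of $\cO$ of colength at most $a+k$ contains $x^N\cO$, so $\mathcal X_0=X_{a,k}(R)$.

Let $s$ be good, put $\tilde x=x-s$, and let $L$ be the $\tilde x$-adic completion of $\C[z]$. By the Vandermonde determinant, $1,\gamma,\dots,\gamma^{n-1}$ is a basis of $L$ over $\C[[\tilde x]]$. Apply Section~\ref{sec:local} with $\tilde x$ in place of $x$. By Lemma~\ref{lem:types}(2), there is a special type $(c,\eps)$ of weight $(a_1,f_{n-k}(a_1))$. Consider the pair of this type given by the basis $e_i=\gamma^{i-1}$. It has $1\in M^-$. It also has $\tilde x\gamma M\subset M^-$, because $c_{i+1}+\eps_{i+1}\le c_i+1$ for $i<n$ and $\tilde x^{c_n+1}L\subset M^-$.

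Thus the locus $\Psi\subset\Phi_{c,\eps}$ where $1\in M^-$ is nonempty. It is the zero set of a section of the bundle $L/M^-$ of rank $a_1+k$. By Lemma~\ref{lem:local},
$$\dim\Psi\ge\tbinom n2-\tbinom{k+1}2-a_1-f_{n-k}(a_1).$$

We have $B_s=\cO/x^N\cO\times L/\tilde x^NL$. A module $M_0\in X_{a',0}(R')$ and a pair $(M_1^-,M_1)\in\Psi$ give the point $(M_0\times M_1^-,\,M_0\times M_1)$ of $\mathcal X_s$. This embeds $X_{a',0}(R')\times\Psi$ in $\mathcal X_s$. By induction, $\mathcal X_s$ is nonempty and
$$\dim\mathcal X_s\ge\delta'-a'-f_{R',0}(a')+\dim\Psi\ge\delta_k-a-f_{R,k}(a).$$
A projective morphism has closed image and upper semicontinuous fiber dimension. So $\mathcal X_0$ is nonempty and satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:model}, the group in question is $H^{2(\delta_k-a-b)}(X_{a,k})$. A projective variety $X$ has $H^{2j}(X)\ne0$ exactly for $0\le j\le\dim X$, as one sees from the powers of the hyperplane class. By Theorem~\ref{thm:dim}, the group is nonzero exactly when $a\ge0$, $a+b\le\delta_k$ and $b\ge f_{R,k}(a)$. By Lemma~\ref{lem:saturated}, this means $(a,b)\in\bT_k$.
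\end{proof}

\subsection{The curve $x^m=y^n$}

Let $x=z^n$, $y=z^m$ and $R=\C[[x,y]]$. The multiplicities of the blow-ups are given by the Euclidean algorithm, as in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
J.~Piontkowski \cite{Pi} proved that the standard modules whose set of orders is a given $\Delta\in Y_{m,n}$ form an affine space of dimension $\delta-\dinv(\Delta)$; see also \cite[Section 2.1]{GM2}. The cells with $\area(\Delta)=a$ are the intersections of $J_a$ with Schubert cells, so they pave $J_a$. Hence
\begin{equation}\label{eq:cat}
c_{m,n}(q,t)=\sum_{a,b}q^at^b\dim H_c^{2(\delta-b)}(J_a),
\end{equation}
and we apply Theorem~\ref{thm:main} with $k=0$.
\end{proof}

For Corollary~\ref{cor:knot} we need a paving for all $k$. The analogous statement for nested Hilbert schemes is in \cite{ORS}. We give a short proof by the method of \cite{GKM}.

\begin{lemma}\label{lem:paving}
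For the curve $x^m=y^n$, the variety $J_{a,k}$ is paved by affine spaces.
\end{lemma}

\begin{proof}
The sets of orders of a pair in $J_{a,k}$ satisfy $0\in\Delta^-\subset\Delta$ and $(\Delta+n)\cup(\Delta+m)\subset\Delta^-$. Fix two such sets. We must show that the corresponding locus $C\subset J_{a,k}$ is an affine space. Let $M_0^-\subset M_0$ be its monomial point.

Let $\fg_j$ be the space of operators $z^i\mapsto\theta(i)z^{i+j}$ on $\C((z))$, where $\theta$ is a function on $\Z/n$, and put $\fg_{>d}=\prod_{j>d}\fg_j$. The pairs of $\Lambda$-modules $xM\subset M^-\subset M$ with the given orders form the orbit of $(M_0^-,M_0)$ under $1+\fg_{>0}$, an affine Schubert cell. In this orbit $C$ is the closed subset defined by
$$g^{-1}yg-y\in\mathfrak k,\qquad\text{where }\ \mathfrak k=\{\xi\in\fg_{>m}:\xi M_0\subset M_0^-\}.$$

For $j>0$, the map $[y,\cdot]:\fg_j\to\fg_{j+m}$ sends $\theta(i)$ to $\theta(i)-\theta(i+m)$. As $\gcd(m,n)=1$, its image consists of the functions with sum zero. If $e$ is the largest $n$-generator of $\Delta$, then all integers greater than $e-n$ lie in $\Delta$, so $e+j+m\in\Delta+n\subset\Delta^-$. Hence the indicator function of the class of $e$ belongs to $\mathfrak k\cap\fg_{j+m}$. It follows that $[y,\fg_{>0}]+\mathfrak k=\fg_{>m}$, and $C$ is smooth at the monomial point.

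Rescaling $z$ contracts the affine variety $C$ to this smooth point. Therefore $C$ is an affine space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knot}]
Write $[X]$ for the virtual weight polynomial, normalized by $[\mathbb A^1]=t$. Let $\mathcal Q^l_k$ be the variety of all pairs of $R$-modules $\fm M\subset M^-\subset M\subset\cO$ with $\dim\cO/M=l$ and $\dim M/M^-=k$. Kivinen and Trinh \cite[Sections 1.4, 1.5 and 3]{KT} proved that, in their normalization, the unreduced homology of the $(m,n)$ torus knot has Poincar\'e series
$$\bar{\mathsf X}=\sum_{l,k}\alpha^kq^lt^{\binom k2}[\mathcal Q^l_k].$$
The reduced polynomial is $(A/Q)^{2\delta}\frac{1-q}{1+\alpha}\bar{\mathsf X}$ evaluated at $(\alpha,q,t)=(A^2T,Q^2,Q^2T^2)$.

Dividing a pair by a power of $z$ makes $M$ standard, which accounts for a factor $1/(1-q)$. Let $M\in J_a$ and $p=\dim M/\fm M$. The non-standard choices of $M^-$ are those contained in $M\cap z\cO$, and they contribute the Gaussian binomial $\binom{p-1}{k-1}_t$. The standard choices contribute $t^k\binom{p-1}{k}_t$. So the pairs with $M\in J_a$ contribute $[J_{a,k}]+t^{1-k}[J_{a,k-1}]$, and
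$$\frac{1-q}{1+\alpha}\,\bar{\mathsf X}=\sum_{a,k}\alpha^kq^at^{\binom k2}[J_{a,k}]=\sum_{a,b,k}\alpha^kq^at^{\delta-b}\dim H_c^{2\left(\delta-\binom k2-b\right)}(J_{a,k}).$$
The last equality uses Lemma~\ref{lem:paving}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Coefficients of the minimal monomials}

\subsection{Fibers indexed by partitions}

Return to the setting of Section~\ref{sec:local}, with $k=0$. A partition $\rho=(\rho_1,\dots,\rho_p)$ of $n$ defines the type whose entries $c_i$ are the first coordinates of the points of its diagram. The weight of this type is the sum of these points. We call it the type $\rho$, and write $\Phi_\rho$ for the corresponding variety. We also say that the finite module $\bigoplus\Lambda/x^{\sigma_i}$ has \emph{shape} $\sigma$.

The criterion for nonemptiness below is a form of Rosenbrock's theorem from control theory \cite{Ro}.

\begin{lemma}\label{lem:generic}
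Suppose that $\gamma$ is nilpotent on $V$, of Jordan type $\nu$. Then $\Phi_\rho\ne\emptyset$ if and only if $\rho\dom\nu$. In that case $\Phi_\rho$ is irreducible, and a general $M\in\Phi_\rho$ has the following properties.
\begin{enumerate}
\item The operator $y$ has Jordan type $\rho$ on $M/xM$.
\item If $L/\gamma L$ is finite of shape $\sigma$, then $M/yM$ has shape $\rho+\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\in\Phi_\rho$, let $F_j\subset V$ be the image of $x^{-j}M\cap L$, that is, the span of the $e_i$ with $c_i\le j$. Then $\gamma F_j\subset F_{j+1}$. Let $\Phi^\circ\subset\Phi_\rho$ be the open set where all induced maps $\gamma_j:F_j/F_{j-1}\to F_{j+1}/F_j$, $j\ge0$, are surjective.

This set is dense. Indeed, in the proof of Lemma~\ref{lem:local} the map $\psi^{-1}(\fh/\fe)\to\fh/\fe$ is smooth at $1$, hence open near $1$. The matrix entries of the maps $\gamma_j$ for $gM$ are some of the coordinates of $\psi(g)\in\fh/\fe$. The dimensions of the spaces $F_j/F_{j-1}$ are the column lengths of $\rho$, which do not increase, so general maps between them are surjective.

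To describe $\Phi^\circ$, pass to the $\Lambda$-duals $L^*\subset M^*$, and keep the names $\gamma,y$ for the transposed operators. Call $f=(f_1,\dots,f_p)\in(L^*)^p$ a \emph{frame} if the vectors $\gamma^jf_i$, $0\le j<\rho_i$, form a basis of $L^*$. For a frame, put
$$g_i=x^{1-\rho_i}f_i,\qquad N(f)=\bigoplus_i\bigoplus_{0\le j<\rho_i}\Lambda\,y^jg_i\ \supset\ L^*.$$
This module is $y$-stable, because $y^{\rho_i}g_i=x\gamma^{\rho_i}f_i\in xL^*$. Its dual $M\subset L$ has type $\rho$. The transposes of the $\gamma_j$ send basis vectors to distinct basis vectors, so the $\gamma_j$ are surjective. In particular $F_0$ generates $V$ under $\gamma$, and $M\in\Phi^\circ$.

Conversely, let $M\in\Phi^\circ$. The subspace $F_{j-1}^\perp\subset V^*$ is the image of $x^jM^*\cap L^*$. On the associated graded space of this filtration, $\gamma$ lowers the degree by one and is injective in positive degrees. A homogeneous Jordan basis therefore consists of chains ending in degree $0$, of lengths $\rho_i$. Lift their initial vectors to $f_i\in x^{\rho_i-1}M^*\cap L^*$. Then $f$ is a frame and $N(f)\subset M^*$. Comparing lengths over $L^*$ gives $N(f)=M^*$.

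The module $N(f)$ depends only on $f$ modulo $x^n$, and being a frame is an open condition. Thus $\Phi^\circ$ is the image of an open subset of an affine space. So $\Phi_\rho$ is irreducible if a frame exists, and empty otherwise.

If a frame exists, then $f_1,\dots,f_h$ generate a $\C[\gamma]$-submodule of $V^*$ of dimension at least $\rho_1+\dots+\rho_h$. A submodule with $h$ generators has dimension at most $\nu_1+\dots+\nu_h$, so $\rho\dom\nu$. Conversely, the operators on $V^*$ that admit a frame modulo $x$ form an open conjugation-invariant set containing the nilpotent orbit of type $\rho$. If $\rho\dom\nu$, this orbit lies in the closure of the orbit of type $\nu$ \cite[Theorem 6.2.5]{CM}, so the open set contains $\gamma$.

It remains to prove (1) and (2), and we may replace $M$ by $N=N(f)$. Statement (1) holds because $y^{\rho_i}g_i\in xN$. For (2), let $\bar f_i$ be the image of $f_i$ in $K=L^*/\gamma L^*$, and define
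$$K(\bar f)=\Big(K\oplus\bigoplus_i\Lambda\tilde g_i\Big)\Big/\big\langle x^{\rho_i}\tilde g_i-\bar f_i\big\rangle.$$
This is an extension of $\bigoplus\Lambda/x^{\rho_i}$ by $K$. Multiplication by $x$ on $L^*$, together with $\tilde g_i\mapsto g_i$, defines a surjection $K(\bar f)\to N/yN$. Both modules have length $n+|\sigma|=\ord_x\det y$, so they are isomorphic.

The sum of the $h$ largest parts of a shape is the greatest length of a submodule with $h$ generators. It follows that the shape of $K(\bar f)$ is always dominated by $\rho+\sigma$. It equals $\rho+\sigma$ when $\bar f_i$ generates the $i$-th summand of $K\cong\bigoplus\Lambda/x^{\sigma_i}$ for each $i$. By semicontinuity of the ranks of the powers of $x$, it equals $\rho+\sigma$ on a dense open subset of $K^p$, and hence for a general frame.
\end{proof}

\subsection{Proximity}

Let $R=R_1\subset R_2\subset\cdots$ be the successive blow-ups of the branch $C$, centered at the infinitely near points $p_1,p_2,\dots$. By the proximity equalities, $j\to i$ holds exactly when $p_j$ lies on the exceptional curve of $p_i$ or on a strict transform of it.

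The type of $R_iM$ in $R_{i+1}M$ does not depend on the coordinates, because $xR'=\fm R'$. For a sequence $\brho$ of partitions $\rho^i\vdash\mu_i$ of weight $(a,b)$, let $J(\brho)\subset J_a$ be the locally closed set where these types are $\rho^1,\rho^2,\dots$.

For a smooth curve germ $E\ne C$ at $p_1$, with equation $w=0$, let $\tau_E(M)$ be the shape of $M/wM$ as a module over the complete local ring of $E$. We write $p_j\in E$ if $p_j$ lies on $E$ or on a strict transform of $E$.

\begin{lemma}\label{lem:prox}
One has $\dim J(\brho)\le\delta-b$, with equality if and only if $\brho$ is admissible. In that case there is exactly one component of dimension $\delta-b$, and for each $E$ a general point $M$ of this component satisfies
\begin{equation}\label{eq:noether}
\tau_E(M)=\sum_{p_j\in E}\rho^j.
\end{equation}
\end{lemma}

\begin{proof}
If $C$ is smooth, then $M=\cO=R$ and all $\rho^j$ equal $(1)$. The module $M/wM$ is cyclic. Its length is the intersection number of $C$ and $E$, which by Noether's formula is the number of points $p_j\in E$.

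In general, let $\brho'=(\rho^2,\rho^3,\dots)$ have weight $(a',b')$, and use induction on $\delta$. The fibers of the morphism $J(\brho)\to J(\brho')$, $M\mapsto L=R'M$, are the varieties $\Phi_{\rho^1}$. By Lemmas~\ref{lem:local} and~\ref{lem:generic}, each is empty or irreducible of dimension $(\delta-b)-(\delta'-b')$. This gives the inequality. It also shows that a component of dimension $\delta-b$ must dominate a component $Z'\subset J(\brho')$ of dimension $\delta'-b'$ and contain the general fiber over $Z'$. Conversely, if that fiber is nonempty, there is exactly one such component.

By induction, $Z'$ exists if and only if $\brho'$ is admissible, and it is unique. The exceptional curve of $p_1$ has equation $x=0$ in the coordinates $(x,\gamma)$. By \eqref{eq:noether} for this curve, $\gamma$ has Jordan type $\sum_{j\to1}\rho^j$ on $L/xL$ for general $L\in Z'$. By Lemma~\ref{lem:generic}, the general fiber is nonempty exactly when $\rho^1\dom\sum_{j\to1}\rho^j$.

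The function $\tau_E$ is constructible, so its general value can be computed on a general fiber. If $E$ is transversal to $C$, choose the coordinates so that $E=\{x=0\}$. Then only $p_1$ lies on $E$, and \eqref{eq:noether} is Lemma~\ref{lem:generic}(1). If $E$ is tangent to $C$, choose them so that $E=\{y=0\}$. Its strict transform is $E'=\{\gamma=0\}$, and Lemma~\ref{lem:generic}(2) gives $\tau_E(M)=\rho^1+\tau_{E'}(L)$. Now \eqref{eq:noether} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Lemma~\ref{lem:saturated}, $(a,b)$ is a minimal element of $\sum W_{\mu_i}$. So $b=f_{R,0}(a)$ and $\dim J_a=\delta-b$. The dimension of $H_c^{2(\delta-b)}(J_a)$ is therefore the number of components of dimension $\delta-b$.

Partition $J_a$ according to the types $c^i$ of $R_iM$ in $R_{i+1}M$, taken up to permutation of the entries. Here $\sum|c^i|=a$. By Lemma~\ref{lem:local}, such a part has dimension at most $\delta-\sum b(c^i,0)$. If it has dimension $\delta-b$, then minimality forces the sets $S(c^i,0)$ of \eqref{eq:S} to have total sum $(a,b)$. It also forces each of them to be a diagram, since otherwise a point could be moved left or down. So the part is $J(\brho)$ for a sequence $\brho$ of weight $(a,b)$. We conclude by Lemma~\ref{lem:prox} and \eqref{eq:cat}.
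\end{proof}

\begin{example}
For $(m,n)=(7,5)$, the conditions are $\rho^1\dom\rho^2+\rho^3+(1)$ and $\rho^2\dom\rho^3$. The admissible sequences of weight $(4,4)$ begin with
$$\big((3,2),(1,1),(1,1)\big),\qquad\big((3,1,1),(1,1),(2)\big),\qquad\big((2,2,1),(2),(2)\big).$$
Hence $q^4t^4$ has coefficient $3$ in $c_{7,5}(q,t)$.
\end{example}

\subsection{Edges and Schur functions}

\begin{proof}[Proof of Corollary~\ref{cor:schur}]
The point $(a,b)$ is minimal in $\sum W_{\mu_i}$. It lies on the lower boundary of the polyhedron, between $(\delta,0)$ and $(0,\delta)$, so it belongs to $\bT$ and Theorem~\ref{thm:minimal} applies.

Order the points of a large box in $\N^2$ by decreasing second coordinate, and then by increasing first coordinate. The coefficient of $q^at^b$ in $s_\lambda$ counts semistandard tableaux of shape $\lambda$ in this alphabet whose entries add up to $(a,b)$. Each column of such a tableau minimizes the sum of $\ell(i,j)=ui+vj$ among sets of its size. In particular, the $i$-th column is the diagram of a partition $\rho^i\vdash\mu_i$.

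Put $T_h(\rho)=\sum_{j>h}\rho_j$. Two adjacent columns are semistandard if every initial segment of the alphabet contains at least as many entries of the first as of the second. The segment ending at $(i,h-1)$ contains $\min(T_{h-1}(\rho),\,T_h(\rho)+i+1)$ points of the diagram of $\rho$. So semistandardness and admissibility say, respectively, that for all $h$ and $i$
$$T_h(\rho^i)\ge T_h(\rho^{i+1})\qquad\text{and}\qquad T_h(\rho^i)\ge\sum_{j\to i}T_h(\rho^j).$$
The second condition implies the first. We prove the converse.

Fix $i$, and put $\rho=\rho^i$ and $\sigma=\sum_{j\to i}\rho^j$. Suppose that $T_h(\rho)<T_h(\sigma)$, with $h\ge1$ as small as possible. Then $\rho_h>\sigma_h$. Each summand $\pi$ of $\sigma$ has $T_h(\pi)\le T_h(\rho)$, so at least two summands have more than $h$ rows.

Take any $j>h$ with $\rho_j<\sigma_j$, and a summand $\pi$ with $\pi_j>0$. We cannot decrease the sum of $\ell$ by moving the last point of row $h$ of $\rho$ to the end of row $j$, or the last point of row $j$ of $\pi$ to the end of row $h$. Hence
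$$v(j-h)\ge u(\rho_h-\rho_j-1)\ge u(\sigma_h-\sigma_j+1)\ge u(\pi_h-\pi_j+1)\ge v(j-h),$$
and equality holds throughout. So every summand other than $\pi$ has rows $h$ and $j$ of equal length. One of them has these rows nonempty and can replace $\pi$ in the argument, so the same holds for $\pi$. With $d=\sigma_h=\sigma_j$ we obtain
$$\rho_h=d+1,\qquad\rho_j=d-1,\qquad u=v(j-h).$$
In particular, $j$ is the only index greater than $h$ with $\rho_j<\sigma_j$. Since $u\ne v$, we also have $u>v$.

Every summand $\pi$ with $\pi_j>0$ has $\pi_{j+1}<\pi_j$. Otherwise, moving the last point of row $j+1$ to row $h$ would change the sum of $\ell$ by $-v$. Hence $\sigma_{j+1}\le d-2$. Similarly $\rho_{j+1}\ge d-1$, since otherwise moving the last point of row $h$ to row $j+1$ would change the sum by at most $v-u<0$. Thus row $j+1$ makes up for the deficit of one in row $j$, and $T_h(\rho)\ge T_h(\sigma)$. This is a contradiction.
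\end{proof}

\begin{example}
The hypothesis $u\ne v$ cannot be dropped. For $(m,n)=(12,7)$, the diagrams of
$$(4,2,1),\quad(2,2,1),\quad(1,1),\quad(1,1)$$
form a semistandard tableau of weight $(9,10)$, and this point minimizes $a+b$. The sequence is not admissible, because $(4,2,1)$ is not dominated by $(2,2,1)+(1,1)=(3,3,1)$. So $q^9t^{10}$ has a smaller coefficient in $c_{12,7}(q,t)$ than in $s_\lambda$.
\end{example}

\end{document}
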